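# An elementary proof of the Banakh–Leiderman theorem on 𝔊-bases in free topological vector spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh and Leiderman characterized the Tychonoff spaces whose free locally convex space, or free topological vector space, has a 𝔊-base. We give a short proof of all nine parts of their theorem, in its later and stronger ZFC form, using only textbook facts. Two direct arguments replace the descriptive set theory and $C_p$-theory of the original proof. One produces a countable network, and the other a countable cover by compact sets.

## 1. The theorem

Throughout, $X$ is a nonempty Tychonoff space. The spaces $L(X)$ and $V(X)$ are the real vector space with basis $X$, carrying the finest locally convex topology and the finest vector topology, respectively, for which the inclusion of $X$ is continuous. The linear extension of a function $f\colon X\to\mathbb R$ is denoted by $\bar f$.

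An *entourage* is a member of the finest uniformity $\mathcal U(X)$. This uniformity has as a base the sets $\{d<1\}\subset X^2$, where $d$ is a continuous pseudometric. We write $U[x]=\{y:(x,y)\in U\}$, and $U^2$, $U^3$ for compositions. The uniformity is *$\omega$-narrow* if, for each entourage $U$, countably many sets $U[x]$ cover $X$.

Order $\omega^\omega$ coordinatewise. A *𝔊-base* of a filter is a decreasing base indexed by $\omega^\omega$. We may equally use the order-isomorphic index set $(\omega^\omega)^\omega$. Consider these conditions.

- **(L)** $L(X)$ has a 𝔊-base of neighbourhoods of zero.
- **(V)** $V(X)$ has a 𝔊-base of neighbourhoods of zero.
- **(U)** $\mathcal U(X)$ has a 𝔊-base.
- **(Ĉ)** There is an increasing family $(f_\alpha)_{\alpha\in\omega^\omega}$ in $\mathbb R^X$ such that every $f\in C(X)$ satisfies $f\le f_\alpha$ for some $\alpha$.
- **(C)** There is such a family in $C(X)$.

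A space is *$K$-analytic* if it is covered by compact sets $K_\alpha$, $\alpha\in\omega^\omega$, such that $\{\alpha:K_\alpha\subset G\}$ is open in $\omega^\omega$ for each open set $G$.

The space $X$ is *Ascoli* if all compact subsets of $C_k(X)$ are equicontinuous. By Ascoli's theorem, this includes all $k$-spaces.

The space $X$ is *strongly open-Reznichenko* if, whenever $O_0\supset O_1\supset\cdots$ are open and $x\in\bigcap_k\overline{O_k}$, there are finite sets $F_k\subset O_k$ such that each neighbourhood of $x$ meets all but finitely many $F_k$. This includes all first-countable spaces.

**Theorem.**

1. *The following are equivalent:* (L); (V); (U) *and* (C); (U) *and* (Ĉ); (U) *and separability of $X$. Denote these conditions by $(*)$.*
2. *If $(*)$ holds, then every metrizable continuous image of $X$ is $\sigma$-compact, $C_p(X)$ is $K$-analytic, and all finite powers of $X$ are countably tight.*
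3. *If $(*)$ holds, then $X$ is a countable union of compact metrizable subspaces.*
4. *For separable $X$, $(*)$ is equivalent to* (U).
5. *For strongly open-Reznichenko $X$, $(*)$ holds if and only if $X$ is metrizable and $\sigma$-compact.*
6. *For countable $X$, $(*)$ holds if and only if each point of $X$ has a 𝔊-base of neighbourhoods.*
7. *For Ascoli $X$, $(*)$ holds if and only if $C_k(C_k(X))$ has a 𝔊-base at zero.*
8. *If $\omega_1<\mathfrak b$, then $(*)$ holds if and only if $\mathcal U(X)$ is $\omega$-narrow and has a 𝔊-base.*
9. *If $\omega_1=\mathfrak b$, the equivalence in part 8 fails for some $X$.*

### Previous work

This is Theorem 8.1 of Banakh and Leiderman [1], with two restrictions removed. There, part 3 assumes separability or $\omega_1<\mathfrak b$, and part 5 assumes that $X$ is closed-$\bar G_\delta$. The same authors later obtained separability and $\sigma$-compactness in ZFC [2, Theorem 1.2], drawing on Banakh's theory of $\omega^\omega$-based spaces [3]. That is the strongest form of the theorem known to us.

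Gabriyelyan and Kąkol [4] independently treated $L(X)$ for metrizable spaces and for countable Ascoli spaces. Gabriyelyan [5] simplified the description of the topology of $V(X)$ given in [1, 2]. Condition (U) was studied by Leiderman, Pestov and Tomita [6].

### What is new

The contribution is the proof; we claim no novelty for the statement. Its main steps are these.

- Proposition 4 constructs a countable dense set and a countable network directly from (U) and (Ĉ).
- Proposition 5 derives $\sigma$-compactness directly from (Ĉ) for every hereditarily Lindelöf space. For spaces with a countable network, this is a form of the Arhangel'skii–Calbrix theorem [7].

Once separability is available, one construction of a 𝔊-base in $V(X)$ gives sufficiency in parts 1, 4, 5, 6 and 8. The table lists what is removed from the proof in [1].

| Parts | Used in [1] | Used here |
|---|---|---|
| 1, 4 | Raikov's description of $L(X)$, reductions between posets, invariant pseudometrics, paracompactness | Propositions 2–4 |
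| 2, 3 | Theorems of Christensen, Dugundji, Tkachuk, Asanov, Talagrand and Calbrix | Lemma 1, Propositions 4 and 5 |
| 5, 6 | Theorems of Moore and Christensen, results of [6] | Propositions 3–5, Urysohn's metrization theorem |
| 7 | Theorems of Raikov and Ferrando–Kąkol | Hahn–Banach |
| 9 | The Comfort–Ross space, the $\Delta$-system lemma | A space with one non-isolated point |

We borrow several ideas, and prove each in the form needed. Passing to finite sequences, as in Lemma 1, is standard in the theory of resolutions and of precompact sets [8, 9, 3]. The sums in Proposition 3 are modelled on [1, 5]. The tree in Proposition 5 adapts Scheepers' proof [10] of Telgársky's theorem on the Menger game, which Banakh and Zdomskyy extended to hereditarily Lindelöf spaces. The families used for sufficiency in parts 5 and 6 are variants of those in [4, 6]. Part 7 is the usual polarity argument. The counting in part 8 comes from [1], and the map $\varphi$ in part 9 from [6].

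### Textbook facts

Besides basic properties of uniformities, the Hahn–Banach theorem and Urysohn's metrization theorem, we use the following [11, 12].

- **(F1)** A filter base of balanced absorbing sets, each containing $W+W$ for some member $W$, is a base at zero for a vector topology.
- **(F2)** A space with a countable network is hereditarily Lindelöf, and its finite powers are hereditarily separable, hence countably tight. Its compact Hausdorff subspaces are metrizable.
- **(F3)** If $X$ is Lindelöf, a closed set on which every $g\in C(X)$ is bounded is compact. (By Tietze's theorem it is pseudocompact, and it is Lindelöf.)
- **(F4)** A pointwise bounded equicontinuous set that is closed in $\mathbb R^X$ is compact in $C_k(X)$.

## 2. A diagonal lemma

For $s\in\omega^{<\omega}$, let $|s|$ be its length, and write $\beta\supset s$ if $\beta\in\omega^\omega$ extends $s$. Given an increasing family $(f_\alpha)$ in $\mathbb R^X$, or a decreasing family $(U_\alpha)$ of subsets of $X^2$, put
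$$
A_s=\{x: f_\beta(x)\le |s|\text{ for all }\beta\supset s\},\qquad
U_s=\bigcap_{\beta\supset s}U_\beta .
$$
The sets $U_{\alpha|k}$ increase with $k$ and are contained in $U_\alpha$.

**Lemma 1.** *Fix $\alpha\in\omega^\omega$. If finitely many extensions of $\alpha|k$ are chosen for each $k$, then all the chosen sequences have a common upper bound $\gamma\in\omega^\omega$. Consequently:*

(a) *$X=\bigcup_k A_{\alpha|k}$.*

(b) *If the sets $P_k\subset X^2\setminus U_{\alpha|k}$ are finite, then some $U_\gamma$ misses every $P_k$.*

*Proof.* At coordinate $n$, all sequences chosen at stages $k>n$ have the value $\alpha(n)$, and only finitely many others were chosen. So the coordinatewise supremum $\gamma$ is finite.

For (a), suppose that $x$ lies in no $A_{\alpha|k}$. Choose $\beta_k\supset\alpha|k$ with $f_{\beta_k}(x)>k$. Then $f_\gamma(x)>k$ for all $k$, which is impossible.

For (b), choose for each pair in $P_k$ some $\beta\supset\alpha|k$ such that $U_\beta$ omits it, and take the upper bound. ∎

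## 3. The vector spaces

By the definition of the two topologies, a seminorm $p$ is continuous on $L(X)$ if and only if it is continuous on $V(X)$. Both say that $p(y-x)\to0$ as $y\to x$ in $X$, for every $x\in X$.

**Proposition 2.** *Assume* (L) *or* (V). *Then there is an increasing family $(p_\alpha)$ of continuous seminorms such that every continuous seminorm is at most some $p_\alpha$. Moreover,* (L), (U) *and* (C) *hold.*

*Proof.* Let $(W_\alpha)$ be the given 𝔊-base, and let $p_\alpha$ be the Minkowski functional of the absolutely convex hull of $W_\alpha$. If $p$ is a continuous seminorm, then $\{p\le1\}$ contains some $W_\alpha$, so $p\le p_\alpha$. The sets $\{p_\alpha<1\}$ witness (L).

For $f\in C(X)$, the seminorm $|\bar f|$ is continuous. Hence the functions $p_\alpha|_X$ witness (C).

For a continuous pseudometric $d\le1$, the seminorm
$$
p\Big(\sum t_ix_i\Big)=\sup_{z\in X}\Big|\sum t_i\,d(x_i,z)\Big|
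$$
satisfies $p(y-x)=d(x,y)$, so it is continuous. Hence the entourages $\{(x,y):p_\alpha(y-x)<1\}$ witness (U). ∎

In the next proposition the sets $U_\alpha$ need not be entourages. This is useful in parts 5 and 6.

**Proposition 3.** *Let $X$ be separable. Suppose that $(U_\alpha)$ is a decreasing family of subsets of $X^2$, that each $U_\alpha[x]$ is a neighbourhood of $x$, and that every entourage contains some $U_\alpha$. Then* (V) *holds.*

*Proof.* Let $\{z_n:n\in\omega\}$ be dense in $X$. For $\alpha\in\omega^\omega$ and $a=(\alpha_n)\in(\omega^\omega)^\omega$, put
$$
B_\alpha=[-1,1]\cdot\Big(\{y-x:(x,y)\in U_\alpha\}\cup\{2^{-\alpha(n)}z_n:n\in\omega\}\Big),
$$
$$
W_a=\bigcup_m\,(B_{\alpha_0}+\dots+B_{\alpha_m}).
$$
The sets $W_a$ are balanced and decrease with $a$. Also $W_b+W_b\subset W_a$ for $b=(\max(\alpha_{2n},\alpha_{2n+1}))_n$. In particular, the vectors absorbed by every $W_a$ form a linear subspace.

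This subspace contains each $x\in X$. Indeed, choose $z_n\in U_{\alpha_0}[x]$. For all small $|t|$,
$$
tx=-t(z_n-x)+tz_n\in B_{\alpha_0}+B_{\alpha_1}.
$$
By (F1), the sets $W_a$ define a vector topology. The inclusion of $X$ is continuous for it, since $U_{\alpha_0}[x]\subset x+W_a$. Thus every $W_a$ is a neighbourhood of zero in $V(X)$.

Conversely, let $Q$ be a neighbourhood of zero in $V(X)$. Choose balanced neighbourhoods $Q_n$ of zero with $Q_0+\dots+Q_m\subset Q$ for all $m$. The set $\{(x,y)\in X^2:y-x\in Q_n\}$ is an entourage, and $Q_n$ absorbs each $z_j$. So $B_{\alpha_n}\subset Q_n$ for a sufficiently large $\alpha_n$, and then $W_a\subset Q$. ∎

## 4. The structure of $X$

Whenever (U) holds, we take the members of the 𝔊-base $(U_\alpha)$ to be closed and symmetric, by replacing $U_\alpha$ with the closure of $U_\alpha\cap U_\alpha^{-1}$. Each $U_s$ is then closed and symmetric and contains the diagonal.

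**Proposition 4.** *Assume* (U) *and* (Ĉ). *There is a countable set $D\subset X$ with the following property:*

(†) *For every $x\in X$ and $\alpha\in\omega^\omega$, there are $z\in D$ and $k\in\omega$ with $x\in U_{\alpha|k}[z]$.*

*Consequently, $X$ is separable and has a countable network.*

*Proof.* There are countably many pairs $(N,s)$ in which $s\in\omega^{<\omega}$ and $N$ is a finite intersection of sets $A_t$, $t\in\omega^{<\omega}$. Whenever $N$ can be covered by finitely many sets $U_s[z]$, fix one such cover. Let $D$ consist of all the centres $z$ used.

Fix $x$ and $\alpha$. List the sets $A_t$ containing $x$ in a sequence, allowing repetitions, and let $N_k$ be the intersection of the first $k+1$ terms. Then

> every $g\in C(X)$ is bounded above on some $N_k$.

Indeed, $g\le f_\beta$ for some $\beta$. By Lemma 1(a), $x\in A_{\beta|j}$ for some $j$, and $g\le j$ on this set.

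To prove (†), it suffices to show that some $N_k$ is covered by finitely many sets $U_{\alpha|k}[z]$. Suppose not. Then for each $k$ we can choose, one point at a time, a $k$-element set $F_k\subset N_k$ with no two distinct points $U_{\alpha|k}$-related. By Lemma 1(b), there is a single $\gamma$ such that no $F_k$ contains two distinct $U_\gamma$-related points.

Take a continuous pseudometric $d$ with $\{d<1\}\subset U_\gamma$. An open $d$-ball of radius $1/2$ contains at most one point of each $F_k$, so finitely many such balls cannot cover $F=\bigcup_kF_k$. Hence $F$ contains points $y_0,y_1,\dots$ at mutual distances at least $1/2$. The sum
$$
g=\sum_n n\max\{0,\,1-8d(\cdot,y_n)\}
$$
is locally finite, so $g$ is continuous, and $g(y_n)=n$. But each $N_k$ contains all but finitely many points of $F$. Thus $g$ is unbounded above on every $N_k$, a contradiction. This proves (†).

In (†) we have $z\in U_\alpha[x]$ and $x\in U_{\alpha|k}[z]\subset U_\alpha^2[x]$. So $D$ is dense, and the sets $U_s[z]$, for $s\in\omega^{<\omega}$ and $z\in D$, form a countable network. ∎

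**Proposition 5.** *If $X$ is hereditarily Lindelöf and satisfies* (Ĉ), *then $X$ is $\sigma$-compact.*

*Proof.* Let $s\in\omega^{<\omega}$ and let $O\subset X$ be open. Call $(s,O)$ *good* if every $h\in C(X)$ vanishing outside $O$ satisfies $h\le f_\beta$ for some $\beta\supset s$. The pair $(\emptyset,X)$ is good.

A good pair satisfies $O\cap A_s=\emptyset$. Indeed, for $x\in O$, complete regularity gives such an $h$ with $h(x)>|s|$.

Fix a good pair $(s,O)$. We claim that for every $g\in C(X)$ there is $n=n(g)\in\omega$ such that
$$
\big(s^\frown n,\ O\cap\{g>n\}\big)
$$
is good. Otherwise, choose for each $n$ a function $h_n$ witnessing the failure. Since $h_n$ vanishes outside $O\cap\{g>n\}$, the sum $h=\sum_n|h_n|$ is locally finite. So $h$ is continuous and vanishes outside $O$, and $h\le f_\beta$ for some $\beta\supset s$. For $n=\beta(|s|)$ we get $h_n\le f_\beta$ and $\beta\supset s^\frown n$, contrary to the choice of $h_n$.

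By (F3), the set
$$
K(s,O)=\bigcap_{g\in C(X)}\{g\le n(g)\}
$$
is compact. Its complement is Lindelöf, so it is covered by countably many of the sets $\{g>n(g)\}$. Fix such a cover, and call the corresponding good pairs the *successors* of $(s,O)$. Every point of $O\setminus K(s,O)$ belongs to the open set of some successor.

Only countably many pairs can be reached from $(\emptyset,X)$ by repeatedly taking successors. Their compact sets $K(s,O)$ cover $X$. For if $x$ lay in none of them, we could follow successors forever, obtaining $\alpha\in\omega^\omega$ and good pairs $(\alpha|k,O_k)$ with $x\in O_k$ for all $k$. Then $x$ would lie in no $A_{\alpha|k}$, contradicting Lemma 1(a). ∎

## 5. Proof of the theorem

### Parts 1 and 4

Propositions 2, 4 and 3 give the cycle

(V) ⇒ (L) ⇒ (U) and (C) ⇒ (U) and (Ĉ) ⇒ (U) and separability ⇒ (V).

### Part 3

By Proposition 4, $X$ has a countable network. By (F2) and Proposition 5, it is $\sigma$-compact and its compact subspaces are metrizable.

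### Part 2

The assertions about images and finite powers follow from part 3, Proposition 4 and (F2). For $K$-analyticity, take the seminorms $p_\alpha$ of Proposition 2 and put $f_\alpha=p_\alpha|_X$. For a continuous seminorm $p$, write
$$
E(p)=\{f\in\mathbb R^X:|\bar f|\le p\}.
$$
Let $H_s$ be the closure of $\bigcup_{\beta\supset s}E(p_\beta)$ in the compact space $[-\infty,\infty]^X$, and let $K_\alpha=\bigcap_kH_{\alpha|k}$.

The compact sets $K_\alpha\supset E(p_\alpha)$ cover $C(X)$. By compactness, an open subset of $[-\infty,\infty]^X$ containing $K_\alpha$ contains some $H_{\alpha|k}$, and hence every $K_\beta$ with $\beta\supset\alpha|k$. It remains to show that $K_\alpha\subset C(X)$.

Let $f\in K_\alpha$. Since $|f|\le k$ on $A_{\alpha|k}$, Lemma 1(a) shows that $f$ is real-valued. Suppose that $f$ is discontinuous at $x$. By countable tightness, there are $\varepsilon>0$ and points $y_k$ such that $x\in\overline{\{y_k:k\in\omega\}}$ and $|f(y_k)-f(x)|>\varepsilon$ for all $k$.

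As $f\in H_{\alpha|k}$, there is $\beta_k\supset\alpha|k$ with $p_{\beta_k}(y_k-x)>\varepsilon$. Lemma 1 gives $\gamma$ with $p_\gamma(y_k-x)>\varepsilon$ for all $k$. This contradicts the continuity of $p_\gamma$.

### Part 5

Assume $(*)$, and fix $x$ and $\alpha$. We claim that some $U_{\alpha|k}[x]$ is a neighbourhood of $x$. Otherwise the decreasing open sets $O_k=X\setminus U_{\alpha|k}[x]$ all have $x$ in their closure. The hypothesis on $X$ gives finite sets $F_k\subset O_k$ with $x\in\overline{\bigcup_kF_k}$. But by Lemma 1(b), some $U_\gamma[x]$ misses every $F_k$, a contradiction.

By the claim and (†), for a sufficiently long $s=\alpha|k$ the set $U_s[x]$ is a neighbourhood of $x$, and $x\in U_s[z]$ for some $z\in D$. Then
$$
U_s[x]\subset U_s^2[z]\subset U_\alpha^3[x].
$$
So the interiors of the sets $U_s^2[z]$, for $s\in\omega^{<\omega}$ and $z\in D$, form a countable base. Thus $X$ is metrizable, and it is $\sigma$-compact by part 3.

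Conversely, let $X=\bigcup_nK_n$ with each $K_n$ compact, and let $\rho$ be a compatible metric. Then $X$ is separable. Put
$$
U_\alpha=\bigcup_n\{(x,y)\in K_n\times X:\rho(x,y)<2^{-\alpha(n)}\}.
$$
Every entourage is a neighbourhood of each compact set $\{(x,x):x\in K_n\}$, so it contains some $U_\alpha$. Proposition 3 applies.

### Part 6

If (U) holds, the sets $U_\alpha[x]$ form a 𝔊-base at $x$. Conversely, let $X=\{x_n:n\in\omega\}$, and let $(O^n_\alpha)_\alpha$ be a 𝔊-base at $x_n$. Apply Proposition 3 to the sets $\bigcup_n\{x_n\}\times O^n_{\alpha_n}$, indexed by $(\alpha_n)\in(\omega^\omega)^\omega$.

### Part 7

For nonempty compact $K\subset C_k(X)$, the seminorm $p_K(v)=\sup_{f\in K}|\bar f(v)|$ is continuous on $L(X)$, because $K$ is equicontinuous. Conversely, for a continuous seminorm $p$, the set $E(p)$ is compact by (F4), and $p=p_{E(p)}$ by Hahn–Banach. Therefore $v\mapsto(f\mapsto\bar f(v))$ embeds $L(X)$ in $C_k(C_k(X))$. A 𝔊-base at zero in the latter space thus gives (L).

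If (L) holds, each $p_K$ is at most some $p_\alpha$, so $K\subset E(p_\alpha)$. Hence the sets
$$
\{\Phi\in C(C_k(X)):|\Phi|\le2^{-\alpha(0)}\text{ on }E(p_\alpha)\}
$$
form a 𝔊-base at zero in $C_k(C_k(X))$.

### Part 8

Recall that $\mathfrak b$ is the least size of a subset of $\omega^\omega$ that is unbounded under eventual domination $\le^*$. Separability implies $\omega$-narrowness. By part 1, it remains to show that (U) and $\omega$-narrowness imply separability.

Suppose that $X$ is not separable. Recursively choose $x_\xi$ and $\alpha_\xi$, for $\xi<\omega_1$, such that $U_{\alpha_\xi}[x_\xi]$ contains no $x_\eta$ with $\eta<\xi$. Since $\omega_1<\mathfrak b$, some $\beta$ eventually dominates every $\alpha_\xi$. So for some $m\in\omega$, uncountably many $\alpha_\xi$ lie below $\gamma=\beta+m$.

No two of the corresponding points are $U_\gamma$-related. If $U$ is a symmetric entourage with $U^2\subset U_\gamma$, then each $U[z]$ contains at most one of them. This contradicts $\omega$-narrowness.

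### Part 9

Let $X=[0,\omega_1]$, where all countable ordinals are isolated and the neighbourhoods of $\omega_1$ are the co-countable sets containing it. This Tychonoff space is not separable, so $(*)$ fails.

For $\xi<\omega_1$, let $R_\xi$ be the equivalence relation whose classes are $[\xi,\omega_1]$ and the singletons below $\xi$. The classes are open, so $R_\xi$ is an entourage. Every continuous pseudometric $d$ satisfies $d(\cdot,\omega_1)<1/2$ on some $[\xi,\omega_1]$, and then $R_\xi\subset\{d<1\}$. Thus the $R_\xi$ form a decreasing base of $\mathcal U(X)$. Each has countably many classes, so $\mathcal U(X)$ is $\omega$-narrow.

If $\mathfrak b=\omega_1$, take a $\le^*$-unbounded family $(b_\xi)_{\xi<\omega_1}$ and put
$$
\varphi(\alpha)=\min\{\xi:b_\xi\not\le^*\alpha\}.
$$
This map is monotone. Its range is unbounded in $\omega_1$, because countable families are $\le^*$-bounded. So $(R_{\varphi(\alpha)})_\alpha$ is a 𝔊-base of $\mathcal U(X)$. This completes the proof of the theorem. ∎
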